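\documentclass[a4paper, leqno, 10pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{define}[thm]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hol}{\mathrm{Hol}(\overline{\D})}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title{Multipliers for Hardy--Orlicz spaces via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the characterisation of multipliers from Hardy--Orlicz spaces to $\ell^q$ due to Bakas, Pott, Rodr\'iguez-L\'opez, and Sola. The only tool beyond elementary inequalities is Green's formula for subharmonic functions. We use it once to prove C.~Fefferman's multiplier theorem for $H^1$, and once more to pass from $H^1$ to a Hardy--Orlicz space. The argument covers every $q\in[1,\infty)$ and growth functions of every order $p\in(0,1]$, removing the restriction $p>1/2$.
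\end{abstract}

\maketitle

\section{Introduction}

How large can the Taylor coefficients of a function in a given space be? One way to answer is to list all the weights against which these coefficients are $q$-summable. For the Hardy spaces $H^p(\D)$ with $p\leq 1$ the answer is classical, and its form changes at $p=1$. Hardy--Orlicz spaces fill the gap between the two regimes. A well-known example is the space $H^{\log}(\D)$, which contains the products of functions in $H^1(\D)$ and $BMOA$; see \cite{BIJZ}. The problem was solved for a large class of Hardy--Orlicz spaces by O.~Bakas, S.~Pott, S.~Rodr\'iguez-L\'opez, and A.~Sola \cite{BPRS}, and our purpose is to give a simpler proof of their result.

Let $\D$ be the unit disc and let $\sigma$ be normalised arc length on $\T=\partial\D$. For a holomorphic function $F(z)=\sum_{n\geq0}f_nz^n$ on $\D$, put $F_r(z):=F(rz)$. If $\Psi$ is a growth function (Definition \ref{def_growth}), then $H^{\Psi}(\D)$ consists of those $F$ for which
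\[
\norm{F}_{H^\Psi}:=\inf\Big\{\alpha>0:\ \sup_{0\leq r<1}\int_\T\Psi(|F_r|/\alpha)\dd\sigma\leq1\Big\}
\]
is finite. The choices $\Psi(t)=t^p$ and $\Psi(t)=t/\log(e+t)$ give $H^p(\D)$ and $H^{\log}(\D)$. For a complex sequence $\lambda=\{\lambda_n\}_{n\geq0}$, let $\norm{\lambda}_{\Psi,q}\in[0,\infty]$ be the best constant in
\[
\Big(\sum_{n\geq0}|\lambda_nf_n|^q\Big)^{1/q}\leq\norm{\lambda}_{\Psi,q}\norm{F}_{H^\Psi},\qquad F\in H^\Psi(\D).
\]
When this constant is finite, $\lambda$ is called a multiplier from $H^\Psi(\D)$ to $\ell^q(\N_0)$.

\subsection*{Multiplier theorems}
Three classical results serve as models. P.~L.~Duren and A.~L.~Shields \cite{DS} proved that for $p<1$ and $p\leq q<\infty$ the multipliers from $H^p(\D)$ to $\ell^q(\N_0)$ are described by the condition $\sum_{n\leq N}n^{q/p}|\lambda_n|^q=O(N^q)$. By work of G.~H.~Hardy and J.~E.~Littlewood \cite{HL} and of E.~M.~Stein and A.~Zygmund \cite{SZ}, those from $H^1(\D)$ to $\ell^2(\N_0)$ are the sequences whose dyadic blocks have bounded $\ell^2$-norms. Finally, C.~Fefferman found that those from $H^1(\D)$ to $\ell^1(\N_0)$ are described by
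\[
\sup_{N\in\N}\sum_{k\geq1}\norm{\lambda}_{\ell^1(I_{N,k})}^2<\infty,\quad\text{where }I_{N,k}:=\{n\in\N_0: kN\leq n<(k+1)N\}.
\]
Proofs of Fefferman's theorem appear in \cite{Bo,SS,SW}; see \cite{FW} for a discussion.

To state the general result, we define
\[
w(t):=\frac{\Psi^{-1}(t)}{t},\qquad
s:=\begin{cases}2q/(2-q),&1\leq q<2,\\ \infty,&2\leq q<\infty,\end{cases}
\]
and
\[
S_{N,q}(\lambda):=\norm{\big\{\norm{\lambda}_{\ell^q(I_{N,k})}\big\}_{k\geq1}}_{\ell^s}.
\]

\begin{thm}\label{main}
Let $\Psi$ be a growth function of any order $p\in(0,1]$, and let $1\leq q<\infty$. A sequence $\lambda$ is a multiplier from $H^\Psi(\D)$ to $\ell^q(\N_0)$ if, and only if,
\[
C_q(\lambda):=\sup_{N\in\N}w(N)\,S_{N,q}(\lambda)<\infty.
\]
Moreover, $\norm{\lambda}_{\Psi,q}\approx|\lambda_0|+C_q(\lambda)$, with constants independent of $\lambda$.
\end{thm}

The second theorem determines when dyadic blocks suffice. It involves the following condition on $\Psi$:
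\begin{equation}\label{U}
\text{there is a }\kappa\in\N\text{ such that }w(2^{m+\kappa})\geq2w(2^m)\text{ for all }m\in\N_0.
\end{equation}
This holds whenever $\Psi$ has upper type less than $1$; see \S\ref{growth}.

\begin{thm}\label{dyadic}
Let $\Psi$ and $q$ be as in Theorem \ref{main}, and put
\[
A_q(\lambda):=\sup_{N\in\N}\frac1N\Big(\sum_{n=1}^N\Psi^{-1}(n)^q|\lambda_n|^q\Big)^{1/q},\quad
\widetilde A_q(\lambda):=\sup_{m\in\N_0}w(2^m)\norm{\lambda}_{\ell^q(I_{2^m,1})}.
\]
If $q\geq2$, or if \eqref{U} holds, then
\[
\norm{\lambda}_{\Psi,q}\approx|\lambda_0|+A_q(\lambda)\approx|\lambda_0|+\widetilde A_q(\lambda)
\]
for all $\lambda$. If $q<2$ and \eqref{U} fails, then some $\lambda$ with $\widetilde A_q(\lambda)=1$ is not a multiplier.
\end{thm}

\begin{rmk}
For $p>1/2$, these characterisations contain Theorems 1 and 2 of \cite{BPRS}. The statements in the arXiv version of that paper need three adjustments, which we have made above.

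(a) In \cite[Theorem 2(a)]{BPRS} the printed exponents amount to using $2/(2-q)$ in place of $s$. The two agree for $q=1$. For $1<q<2$ the printed condition is sufficient, by Theorem \ref{main}, but not necessary. Indeed, by the inequalities of Paley \cite{P} and H\"older, every $\ell^s$-sequence supported on the powers of $2$ is a multiplier from $H^1(\D)$ to $\ell^q(\N_0)$, whereas the printed condition with $N=1$ asks for $\lambda\in\ell^{2/(2-q)}$. The exponent $s$ is the one produced by the reduction to $q=1$ in \cite{BPRS}.

(b) The proof of \cite[Theorem 1]{BPRS} uses that $\Psi$ has upper type less than $1$. This is not implied by the stated hypothesis, since $\Psi(t)=t$ has every order $p\leq1$. Theorem \ref{dyadic} gives the conclusion in exactly the cases where it is true.

(c) The norm equivalences require the term $|\lambda_0|$, and the dyadic supremum has to start at $m=0$.
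\end{rmk}

\subsection*{Hardy--Littlewood and Paley-type inequalities}
The sequence $\lambda_n=1/\Psi^{-1}(n)$, $n\geq 1$, satisfies $\norm{\lambda}_{\ell^1(I_{N,k})}\leq1/(kw(N))$ for $k\geq1$. The sequence equal to $1/w(n)$ on the powers of $2$, and to zero elsewhere, has $\widetilde A_2(\lambda)=1$. Thus \cite[Corollaries 3 and 4]{BPRS} hold without restriction on the order.

\begin{corollary}
For every growth function $\Psi$ and all $F\in H^\Psi(\D)$,
\[
\sum_{n\geq1}\frac{|f_n|}{\Psi^{-1}(n)}+\Big(\sum_{m\geq0}\frac{|f_{2^m}|^2}{w(2^m)^2}\Big)^{1/2}\lesssim\norm{F}_{H^\Psi}.
\]
\end{corollary}

\subsection*{The method and its sources}
The proof in \cite{BPRS} takes place in the dual of $H^\Psi$. It relies on S.~Janson's description of this dual \cite{J}, on atoms and equivalent oscillation norms from the work of B.~Viviani \cite{V}, on a local $L^2$-estimate obtained from the discrete Hilbert transform, and on Khintchine's inequality. We need none of these, and no maximal functions.

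Our main observation is that, for $q=1$, the condition in Theorem \ref{main} says that the tail $\{\lambda_n\}_{n\geq N}$ is a multiplier on $H^1(\D)$ of norm $O(1/w(N))$. We therefore cut $\lambda$ where $w$ doubles, apply the $H^1$ theorem to a dilate of $F$ on each piece, and add up the results with Green's formula (Proposition \ref{transfer}). The $H^1$ theorem is proved here as well, by checking that one explicit function is subharmonic (Proposition \ref{fefferman}). For necessity we use test functions with non-negative coefficients, so that there is no cancellation to control.

Several ingredients are borrowed. The function $u$ in Proposition \ref{fefferman} is the one that defines Garsia's norm; for its connection with Hankel matrices and Fefferman's theorem, see F.~F.~Bonsall \cite{Bo}. The second step of that proposition is a condensed form of S.~Treil's proof \cite{T} of Bonsall's reproducing kernel test, and its exponential weight comes from Uchiyama's lemma \cite[Appendix 3]{N}. Green's formula for convex functions of $\log|F|$ is the Hardy--Stein identity, which M.~Stoll \cite{St} used to characterise Hardy--Orlicz spaces. For $\Psi(t)=t^p$ with $p<1$, estimate \eqref{means} below is a discrete form of an inequality of Hardy and Littlewood \cite[Theorem 5.11]{D}. That inequality, and testing on powers of the Cauchy kernel, are the classical route to the Duren--Shields theorem; see \cite[Chapter 6]{D}.

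\subsection*{Organisation of the paper}
Section \ref{background} collects the facts we use about growth functions and subharmonic functions. Section \ref{proofs} contains the two propositions, followed by the proofs of Theorems \ref{main} and \ref{dyadic}.

\section{Notation and Background}\label{background}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Constants implied by $\lesssim$ and $\approx$ depend at most on $\Psi$, $p$, and $q$. By $\Hol$ we mean the functions holomorphic in a neighbourhood of $\overline\D$, and for such a function $\norm{F}_1:=\int_\T|F|\dd\sigma$. Area measure divided by $2\pi$ is denoted by $\mathrm{d}A$.

\subsection{Growth functions}\label{growth}
We work with the same class as \cite{BPRS}.

\begin{define}\label{def_growth}
A \emph{growth function of order} $p\in(0,1]$ is an increasing homeomorphism $\Psi$ of $[0,\infty)$ such that, for some $c\geq1$,
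\begin{equation}\label{type}
x\,\Psi(t)\leq\Psi(xt)\leq c\,x^p\,\Psi(t),\qquad 0\leq x\leq1,\ t\geq0.
\end{equation}
\end{define}

The first inequality says that $\Psi(t)/t$ is non-increasing. Hence $w$ is non-decreasing, and $\Psi(xt)\leq(1+x)\Psi(t)$ for all $x\geq0$. The second gives $\Psi^{-1}(2t)\leq(2c)^{1/p}\Psi^{-1}(t)$, so that $w(2t)\approx w(t)$.

One says that $\Psi$ has upper type $\beta>0$ if $\Psi(xt)\lesssim x^\beta\Psi(t)$ for $x\geq1$. In that case $w(xt)\gtrsim x^{1/\beta-1}w(t)$ for $x\geq1$, which implies \eqref{U} when $\beta<1$.

\subsection{Green's formula}\label{sec_green}
Let $U$ be real-valued and continuous on $\overline\D$, and suppose that, outside a finite set, $U$ is $C^2$ in $\D$ with $\Delta U\geq0$. Then $U$ is subharmonic in $\D$ and
\begin{equation}\label{green}
\int_\T U(r\zeta)\dd\sigma(\zeta)=U(0)+\int_{|z|<r}\Delta U(z)\log\frac r{|z|}\dd A(z),\qquad0<r\leq1.
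\end{equation}
The exceptional points are removable, and they carry no Riesz mass because $U$ is finite there; see \cite[\S\S3.6 and 4.5]{R}. In particular, the means of $U$ are non-decreasing in $r$. If $U\geq0$, comparison with the Poisson integral also gives
\begin{equation}\label{pointwise}
U(z)\leq\frac2{1-|z|}\int_\T U\dd\sigma,\qquad z\in\D.
\end{equation}

\subsection{Hardy--Orlicz spaces}\label{sec_HO}
Since $\Psi(|F|)$ need not be subharmonic, we introduce
\[
\Theta(t):=\int_0^1\Psi(xt)\log\frac1x\,\frac{\mathrm{d}x}{x}.
\]
By \eqref{type}, $\Psi\leq\Theta\leq cp^{-2}\Psi$. The function $y\mapsto\Theta(e^y)=\int_{-\infty}^y(y-v)\Psi(e^v)\dd v$ has second derivative $\Psi(e^y)$. If $F\in\Hol$ is not identically zero, then $\log|F|$ is harmonic off the zeros of $F$, with gradient of length $|F'/F|$. Hence, off these zeros,
\begin{equation}\label{laplace}
\Delta|F|=|F|\,\Big|\frac{F'}F\Big|^2\qquad\text{and}\qquad\Delta\Theta(|F|)=\Psi(|F|)\,\Big|\frac{F'}F\Big|^2.
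\end{equation}
Thus \S\ref{sec_green} applies to $|F|$ and to $\Theta(|F|)$. Since the means of $\Theta(|F|)$ are non-decreasing, \eqref{type} shows that for $F\in\Hol$
\begin{equation}\label{modular}
\int_\T\Psi(|F|)\dd\sigma\lesssim1\quad\text{implies}\quad\norm{F}_{H^\Psi}\lesssim1.
\end{equation}

\section{Proofs of Theorems \ref{main} and \ref{dyadic}}\label{proofs}

We start with the sufficiency part of Fefferman's theorem.

\begin{proposition}\label{fefferman}
There is an absolute constant $K$ such that, for all sequences $\lambda$ and all $F\in\Hol$,
\[
\sum_{n\geq1}|\lambda_nf_n|\leq K\sup_{N\in\N}S_{N,1}(\lambda)\,\norm{F}_1.
\]
\end{proposition}

\begin{proof}
We may assume that $F\not\equiv0$ and that $\sup_NS_{N,1}(\lambda)=\delta$, a small absolute constant to be chosen. Fix $M\in\N$ and let $b(z):=\sum_{n=1}^Mb_nz^n$, where $|b_n|=|\lambda_n|$ and $f_n\overline{b_n}=|\lambda_nf_n|$. Let $u$ be the Poisson integral of $|b|^2$ minus $|b|^2$, that is,
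\[
u(r\zeta):=\sum_{m,n=1}^M\big(r^{|m-n|}-r^{m+n}\big)b_m\overline{b_n}\,\zeta^{m-n},\qquad0\leq r\leq1,\ \zeta\in\T.
\]
Then $u$ is a real polynomial in $z$ and $\overline z$, it vanishes on $\T$, and $\Delta u=-4|b'|^2$.

\smallskip
\emph{Step 1: $u\leq1$ in $\D$.} Given $r<1$, choose $N\in\N$ with $1/(2N)\leq1-r\leq1/N$, and put $t_n:=\min(1,n/N)$. For $m\in I_{N,k}$ and $n\in I_{N,l}$ we have
\[
r^{|m-n|}\leq e^{-|m-n|/(2N)}\leq2e^{-|k-l|/2},\qquad
0\leq1-r^{2\min(m,n)}\leq2\min(t_m,t_n)\leq2\sqrt{t_mt_n}.
\]
The product of $r^{|m-n|}$ and $1-r^{2\min(m,n)}$ is $r^{|m-n|}-r^{m+n}$. Setting $B_k:=\sum_{n\in I_{N,k}}\sqrt{t_n}\,|\lambda_n|$ and using $2B_kB_l\leq B_k^2+B_l^2$, we get
\[
u(r\zeta)\leq4\sum_{k,l\geq0}e^{-|k-l|/2}B_kB_l\leq20\sum_{k\geq0}B_k^2.
\]
Now $\sum_{k\geq1}B_k^2=S_{N,1}(\lambda)^2\leq\delta^2$, while
\[
B_0\leq\sum_{j\geq0:\ 2^j<N}\Big(\frac{2^{j+1}}N\Big)^{1/2}\norm{\lambda}_{\ell^1(I_{2^j,1})}\leq5\delta.
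\]
Hence $u\leq520\,\delta^2$, and we take $\delta=1/25$.

\smallskip
\emph{Step 2: a subharmonic function.} Consider
\[
U:=|F|+|F|e^{1-u}-\operatorname{Re}\big(F\overline b\big).
\]
Off the zeros of $F$, the inequality $\Delta e^\varphi\geq e^\varphi\Delta\varphi$ with $\varphi=\log|F|+1-u$, together with Step 1, gives $\Delta(|F|e^{1-u})\geq4|F||b'|^2$. Also $\Delta(F\overline b)=4F'\overline{b'}$. Therefore, by \eqref{laplace},
\[
\Delta U\geq\frac{|F'|^2}{|F|}+4|F||b'|^2-4|F'||b'|=\frac{\big(|F'|-2|F||b'|\big)^2}{|F|}\geq0.
\]
Since $b(0)=0$ and $u=0$ on $\T$, formula \eqref{green} yields
\[
0\leq U(0)\leq\int_\T U\dd\sigma=(1+e)\norm{F}_1-\sum_{n=1}^M|\lambda_nf_n|.
\]
Letting $M\to\infty$ proves the proposition with $K=25(1+e)$.
\end{proof}

The next proposition turns $H^1$-estimates for the tails of a sequence into an $H^\Psi$-estimate.

\begin{proposition}\label{transfer}
Let $\Psi$ be a growth function, and suppose that
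\begin{equation}\label{tails}
\sum_{n\geq N}|\lambda_nf_n|\leq\frac{\norm{F}_1}{w(N)}\qquad\text{for all }N\in\N\text{ and }F\in\Hol.
\end{equation}
Then $\norm{\lambda}_{\Psi,1}\lesssim|\lambda_0|+1$.
\end{proposition}

\begin{proof}
It suffices to show that $|f_0|\lesssim1$ and $\sum_{n=1}^M|\lambda_nf_n|\leq2$ for every $M\in\N$ and every non-zero $F\in\Hol$ with
\begin{equation}\label{normalise}
\int_\T\Theta(|F|)\dd\sigma\leq\frac14.
\end{equation}
Indeed, if $\norm{G}_{H^\Psi}<1$ and $\rho<1$, then $F=(p/(2c))^{2/p}G_\rho$ satisfies \eqref{normalise} by \eqref{type}, and we may let $\rho\to1$ and then $M\to\infty$.

From \eqref{pointwise} and \eqref{normalise} we obtain
\begin{equation}\label{size}
\Psi(|F(z)|)\leq\Theta(|F(z)|)\leq\frac1{2(1-|z|)},
\end{equation}
and in particular $|f_0|\lesssim1$. Split $\{1,\dots,M\}$ into the sets
\[
E_j:=\{1\leq n\leq M:\ 2^j\leq w(n)<2^{j+1}\},
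\]
where $j$ runs over the integers for which $E_j\neq\emptyset$. Put $M_j:=\max E_j$ and $r_j:=1-1/(2M_j)$. Then $r_j^n\geq1/2$ for $n\in E_j$. So \eqref{tails}, applied to $F_{r_j}$ with $N=\min E_j$, gives
\[
\sum_{n\in E_j}|\lambda_nf_n|\leq2\cdot2^{-j}\norm{F_{r_j}}_1.
\]
It remains to prove that
\begin{equation}\label{means}
\sum_j2^{-j}\norm{F_{r_j}}_1\leq1.
\end{equation}

If $|z|<r_j$ and $F(z)\neq0$, then $\Psi(|F(z)|)\leq M_j$ by \eqref{size}, and so
\[
\frac{|F(z)|}{\Psi(|F(z)|)}=w\big(\Psi(|F(z)|)\big)\leq w(M_j)<2^{j+1}.
\]
Summing a geometric series, we find that
\[
|F(z)|\sum_{j:\ r_j>|z|}2^{-j}\leq4\,\Psi(|F(z)|),\qquad z\in\D.
\]
Now apply \eqref{green} and \eqref{laplace}, first to $|F|$ and then to $\Theta(|F|)$:
\begin{align*}
\sum_j2^{-j}\norm{F_{r_j}}_1
&=\sum_j2^{-j}\Big(|F(0)|+\int_{|z|<r_j}|F|\,\Big|\frac{F'}F\Big|^2\log\frac{r_j}{|z|}\dd A\Big)\\
&\leq4\Big(\Psi(|F(0)|)+\int_\D\Psi(|F|)\,\Big|\frac{F'}F\Big|^2\log\frac1{|z|}\dd A\Big)\\
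&\leq4\int_\T\Theta(|F|)\dd\sigma.
\end{align*}
By \eqref{normalise}, this proves \eqref{means}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection*{Sufficiency}
First let $q=1$, and normalise so that $|\lambda_0|+C_1(\lambda)=1$. Fix $N\in\N$ and put $\mu:=\lambda\chi_{[N,\infty)}$. If $L\geq N$, then $S_{L,1}(\mu)\leq1/w(L)\leq1/w(N)$. If $L<N$, then each block $I_{L,k}$ meets at most two of the blocks $I_{N,l}$, whence
\[
S_{L,1}(\mu)^2\leq2\sum_{l\geq1}\sum_{k\geq1}\norm{\lambda}_{\ell^1(I_{L,k}\cap I_{N,l})}^2\leq2\,S_{N,1}(\lambda)^2\leq\frac2{w(N)^2}.
\]
Proposition \ref{fefferman}, applied to $\mu$, shows that $\lambda/(\sqrt2K)$ satisfies \eqref{tails}. Hence $\norm{\lambda}_{\Psi,1}\lesssim1$ by Proposition \ref{transfer}.

Next let $q>1$, let $q'$ be the conjugate exponent, and let $\norm{\alpha}_{\ell^{q'}}\leq1$. Since $1/q'+1/s\geq1/2$, H\"older's inequality, used within each block and then in $k$, gives $S_{N,1}(\alpha\lambda)\leq S_{N,q}(\lambda)$. By the case $q=1$,
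\[
\sum_{n\geq0}|\alpha_n\lambda_nf_n|\lesssim\big(|\lambda_0|+C_q(\lambda)\big)\norm{F}_{H^\Psi}.
\]
Taking the supremum over $\alpha$ gives $\norm{\lambda}_{\Psi,q}\lesssim|\lambda_0|+C_q(\lambda)$.

\subsubsection*{Necessity}
Testing on a constant function gives $|\lambda_0|\lesssim\norm{\lambda}_{\Psi,q}$. Fix $N\in\N$ and put $r:=e^{-1/N}$, so that $1/(2N)\leq1-r\leq1/N$. Let $g(z)=\sum_{k\geq1}a_kz^{k-1}$ be a polynomial with $a_k\geq0$ and $\sum_ka_k^2\leq1$. With $d:=\lceil2/p\rceil$, define
\[
h(z):=\Big(\frac{1-r}{1-rz}\Big)^d,\qquad F(z):=\Psi^{-1}(N)\,h(z)\,g(z^N).
\]

Let $P_r(\zeta)=(1-r^2)/|1-r\zeta|^2$ be the Poisson kernel. On $\T$ we have $|h|\leq1$ and $N|h(\zeta)|^p\leq N(1-r)^2/|1-r\zeta|^2\leq P_r(\zeta)$. Thus, by \S\ref{growth},
\[
\Psi(|F(\zeta)|)\leq c\,|h(\zeta)|^p\,N\big(1+|g(\zeta^N)|\big)\leq c\,P_r(\zeta)\big(1+|g(\zeta^N)|\big).
\]
The map $\zeta\mapsto\zeta^N$ carries the measure $P_r\dd\sigma$ to $P_{r^N}\dd\sigma$, as one sees by comparing Fourier coefficients. Since $P_{r^N}=P_{1/e}\leq3$, it follows that $\int_\T\Psi(|F|)\dd\sigma\leq6c$. By \eqref{modular}, $\norm{F}_{H^\Psi}\lesssim1$.

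The Taylor coefficients $h_n=\binom{n+d-1}{d-1}(1-r)^dr^n$ of $h$ are positive, and $h_n\gtrsim1/N$ for $N\leq n<2N$. Consequently, for $k\geq1$ and $n\in I_{N,k}$,
\[
f_n\geq\Psi^{-1}(N)\,a_k\,h_{n-(k-1)N}\gtrsim w(N)\,a_k.
\]
Testing $\lambda$ on $F$ therefore gives
\[
w(N)\Big(\sum_{k\geq1}a_k^q\norm{\lambda}_{\ell^q(I_{N,k})}^q\Big)^{1/q}\lesssim\norm{\lambda}_{\Psi,q}.
\]
Take the supremum over $\{a_k\}$, using the converse of H\"older's inequality if $q<2$ and coordinate vectors if $q\geq2$. This yields $w(N)S_{N,q}(\lambda)\lesssim\norm{\lambda}_{\Psi,q}$, as required. \qed

\subsection{Proof of Theorem \ref{dyadic}}
On the dyadic block $I_{2^m,1}$ we have $\Psi^{-1}(n)\approx2^mw(2^m)$. Choosing $N=2^{m+1}$ in the definition of $A_q$ gives $\widetilde A_q(\lambda)\lesssim A_q(\lambda)$, and the converse follows from $\sum_{2^m\leq N}2^{mq}\lesssim N^q$. Clearly $\widetilde A_q(\lambda)\leq C_q(\lambda)$. By Theorem \ref{main}, the first assertion thus reduces to the bound $S_{N,q}(\lambda)\lesssim\widetilde A_q(\lambda)/w(N)$.

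For $k\geq1$, the block $I_{N,k}$ meets at most two dyadic blocks $I_{2^m,1}$. Each of these has $2^{m+1}>N$, and hence $w(2^m)\gtrsim w(N)$. This proves the bound when $q\geq2$, since then $s=\infty$. If $q<2$ and \eqref{U} holds, we use $s\geq q$ and sum a geometric series:
\[
S_{N,q}(\lambda)^q\leq\sum_{n\geq N}|\lambda_n|^q\leq\widetilde A_q(\lambda)^q\sum_{m:\ 2^{m+1}>N}\frac1{w(2^m)^q}\lesssim\frac{\widetilde A_q(\lambda)^q}{w(N)^q}.
\]

For the last assertion, let $q<2$, put $\lambda_{2^m}:=1/w(2^m)$ for $m\in\N_0$, and let all other terms be zero. Then $\widetilde A_q(\lambda)=1$. The points $2^{m+1},\dots,2^{m+\kappa}$ lie in different blocks $I_{2^m,k}$, so
\[
C_q(\lambda)\geq\kappa^{1/s}\,\frac{w(2^m)}{w(2^{m+\kappa})},\qquad m\in\N_0,\ \kappa\in\N.
\]
If $\lambda$ is a multiplier, then $C_q(\lambda)<\infty$ by Theorem \ref{main}, and \eqref{U} holds for any integer $\kappa\geq(2C_q(\lambda))^s$. \qed

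\end{document}
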